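\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Heights Theorem by counting crossings]{The Heights Theorem by counting crossings of trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Sari\'c proved that an integrable holomorphic quadratic differential on any hyperbolic Riemann surface is determined by its horizontal measured lamination. We give a short proof which counts the crossings between the horizontal trajectories of one differential and the vertical trajectories of another. The proof does not distinguish between closed, spiral and cross-cut trajectories, and it does not use the heights estimates of Marden and Strebel. We also include a deduction of the Heights Theorem for surfaces with fundamental group of the first kind.
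\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Delta/\Gamma$ be a Riemann surface covered by the unit disk $\Delta$, and let $A(X)$ be the space of holomorphic quadratic differentials $\varphi$ on $X$ with $\|\varphi\|:=\int_X|\varphi|<\infty$. A regular horizontal trajectory of a non-zero $\varphi\in A(X)$ lifts to an arc in $\Delta$ with two distinct endpoints on $S^1$, and so it determines a hyperbolic geodesic. The image of the transverse measure under this correspondence is the \emph{horizontal measured lamination} $\nu_\varphi$. Setting $\nu_0=0$, we get the \emph{horizontal measure map}
$$
\mathcal F:A(X)\to ML(X),\qquad \mathcal F(\varphi)=\nu_\varphi ,
$$
into the space of measured laminations on $X$.

Hubbard and Masur \cite{HM} and Kerckhoff \cite{Ke} showed that $\mathcal F$ is a homeomorphism when $X$ is closed. Its injectivity is due to Marden and Strebel \cite{MS1} for parabolic surfaces, to Strebel \cite{St2} for the disk, and to \v Sari\'c \cite[Theorem 1.1]{Sa} in general. We give a new proof of the general case (see Theorem \ref{thm:inj}).

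\begin{thm}[\v Sari\'c]\label{thm:main}
For every hyperbolic Riemann surface $X$, the map $\mathcal F:A(X)\to ML(X)$ is injective.
\end{thm}

The proof in \cite{Sa} uses Strebel's structure theory to cut $X$ into ring domains, spiral sets and strips of cross-cuts. It converts intersection numbers into heights, imports the estimates of \cite{MS1} for the first two kinds of pieces, and proves a further estimate for the third. The later proof of the Dirichlet principle in \cite[\S 3]{SSh} follows the same decomposition.

We replace these steps by the two relations (see Proposition \ref{prop:count})
\begin{equation}\label{eq:key}
i(\nu_\varphi,\nu_\psi)\le\int_X\big|\im\big(\sqrt\varphi\,\overline{\sqrt\psi}\big)\big|,
\qquad
i(\nu_\varphi,\nu_{-\varphi})=\|\varphi\| ,
\end{equation}
from which Theorem \ref{thm:main} follows by completing a square. The integral in (\ref{eq:key}) counts crossings of trajectories. The inequality holds because two trajectories must meet when their geodesics cross. The equality holds because a horizontal and a vertical trajectory meet at most once, and when they do, their geodesics almost always cross. We quote only two facts about trajectories, (T1) and (T2) in Section 2, and the second is already needed to define $\nu_\varphi$.

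On closed surfaces the relations (\ref{eq:key}) are familiar in connection with Minsky's inequality $i(\nu_\varphi,\nu_\psi)^2\le\|\varphi\|\|\psi\|$ (see \cite{GM}, \cite{Mi}). The closest work on arbitrary surfaces is that of \v Sari\'c and Shima \cite{SSh}, who extended Minsky's inequality by exhaustion and doubling. Their argument relies on the Dirichlet principle and on the realization theorem of \cite{Sa2}, \cite{Sa3}, whose uniqueness part is Theorem \ref{thm:main}. Here (\ref{eq:key}) is proved directly, and uniqueness is the consequence. A related comparison of energy with area in a product of two $\mathbb R$-trees is used by Sagman and \v Sari\'c \cite{SaS}.

The proof of Theorem \ref{thm:main} is complete at the end of Section 4. Section 5 derives its main application \cite[Theorem 1.2]{Sa}. The \emph{height} $h_\varphi([c])$ of a simple closed geodesic $c$ is the infimum of $\int_{c'}|\im(\sqrt\varphi\,dz)|$ over the smooth simple closed curves $c'$ homotopic to $c$. We obtain (see Theorem \ref{thm:heights})

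\begin{thm}[\v Sari\'c]
If $\Gamma$ is of the first kind, then every $\varphi\in A(X)$ is determined by the heights of the simple closed geodesics of $X$.
\end{thm}

\section{Measured laminations and horizontal foliations}

The group $\Gamma$ is any torsion-free Fuchsian group, possibly trivial. The stabilizer $\Gamma_\xi$ of a point $\xi\in S^1$ is trivial or infinite cyclic. We fix a Borel set $F\subset\Delta$ which contains exactly one point of each orbit.

A \emph{measured lamination} on $X$ is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\Delta$ whose support consists of pairwise disjoint geodesics. Following Bonahon \cite{Bo}, we define the \emph{intersection number} of two measured laminations by
$$
i(\mu,\nu):=(\mu\times\nu)\{(g,g'):\ g\text{ and }g'\text{ cross at a point of }F\}.
$$
Here and below, crossing means transverse intersection.

Let $\varphi\in A(X)$ be non-zero. We use the same letter for its lift to $\Delta$. Away from the zeros there are natural parameters $u+iv=\int\sqrt\varphi\,dz$, and the horizontal and vertical trajectories are the maximal arcs on which $dv=0$ and $du=0$, respectively. A \emph{leaf} of $\varphi$ is a horizontal trajectory in $\Delta$ which does not end at a zero. This excludes only countably many trajectories. The leaves of $-\varphi$ are vertical trajectories of $\varphi$. We use the following classical facts.

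\begin{itemize}
\item[(T1)] A horizontal and a vertical trajectory of $\varphi$ in $\Delta$ have at most one common point. This is a case of Teichm\"uller's uniqueness of geodesic connections in a simply connected domain \cite[\S 14]{St}.
\item[(T2)] Every leaf is a simple arc whose two ends converge to two distinct points of $S^1$ (see \cite{MS2}, \cite[\S 19]{St}).
\end{itemize}

Let $L_\varphi$ be the set of leaves. By (T1), the leaves through an open vertical arc are parametrized by that arc minus a countable set, and we give them the measure $|dv|$. These measures agree on overlaps, and countably many arcs meet all the leaves. We obtain a $\sigma$-finite, $\Gamma$-invariant Borel measure $m_\varphi$ on $L_\varphi$. Let $G(\alpha)$ be the geodesic with the same endpoints as the leaf $\alpha$. By definition,
$$
\nu_\varphi=G_*m_\varphi .
$$

We need two counting formulas. If $s$ is a piecewise smooth path in $\Delta$, $E\subset L_\varphi$ is a Borel set and $S$ is the union of the leaves in $E$, then
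\begin{equation}\label{eq:one}
\int_E\#(\alpha\cap s)\,dm_\varphi(\alpha)=\int_{s\cap S}|dv| ,
\end{equation}
where points of $s$ are counted with multiplicity. If $\psi\in A(X)$ is also non-zero, then
\begin{equation}\label{eq:two}
\int_{L_\varphi\times L_\psi}\#(\alpha\cap\beta\cap F)\,dm_\varphi(\alpha)\,dm_\psi(\beta)
=\int_F\big|\im\big(\sqrt\varphi\,\overline{\sqrt\psi}\big)\big|\,dxdy .
\end{equation}
The integrand on the right does not depend on the choice of square roots.

To verify the formulas, note that they are countably additive in $s$ and in the Borel set $F$, and that the zeros contribute nothing. We may therefore work inside a coordinate rectangle of each differential, where distinct horizontal segments lie on distinct trajectories by (T1). There (\ref{eq:one}) and (\ref{eq:two}) are the area formula
$$
\int\#(f^{-1}(y)\cap B)\,dy=\int_B|\operatorname{Jac}f|
$$
for the maps $f=v\circ s$ and $f=(\im\int\sqrt\varphi\,dz,\ \im\int\sqrt\psi\,dz)$. The Jacobian of the second map is $\im(\sqrt\varphi\,\overline{\sqrt\psi})$. The area formula holds for every $C^1$ map, so no transversality is required.

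\section{Trajectories with a common endpoint}

The two lemmas of this section are almost everywhere counterparts of results of Marden and Strebel \cite{MS2}. We prove them by the classical length-area argument at a boundary point. Throughout, $\varphi\in A(X)$ is non-zero.

\begin{lem}\label{lem:end}
Let $\xi\in S^1$. If $\Gamma_\xi$ is trivial, then the leaves of $\varphi$ ending at $\xi$ form a null set. Otherwise, almost all of them are invariant under $\Gamma_\xi$.
\end{lem}

\begin{proof}
Let $E$ be a Borel set of leaves ending at $\xi$ such that
\begin{equation}\label{eq:wander}
\gamma E\cap E=\emptyset\quad\text{for all non-trivial }\gamma\in\Gamma_\xi .
\end{equation}
We claim that $m_\varphi(E)=0$.

Let $S$ be the union of the leaves in $E$. If $\alpha$ is a leaf, $\gamma\in\Gamma$ and $\gamma\alpha\in E$, then $\gamma$ sends an endpoint of $\alpha$ to $\xi$. By (\ref{eq:wander}), each of the two endpoints accounts for at most one such $\gamma$. Hence $S$ projects at most two-to-one to $X$, and $\int_S|\varphi|\le2\|\varphi\|$.

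Let $E_\delta$ consist of the leaves in $E$ whose other endpoint is at Euclidean distance greater than $\delta$ from $\xi$. For $0<r<\delta$, each of them meets the arc $C_r=\{z\in\Delta:|z-\xi|=r\}$. By (\ref{eq:one}) and the Cauchy-Schwarz inequality,
$$
m_\varphi(E_\delta)^2\le\Big(\int_{C_r\cap S}|\varphi|^{1/2}|dz|\Big)^2\le\pi r\int_{C_r\cap S}|\varphi|\,|dz| .
$$
Divide by $\pi r$ and integrate over $0<r<\delta$. The right side gives at most $2\|\varphi\|$, while $\int_0^\delta dr/r=\infty$. Thus $m_\varphi(E_\delta)=0$ for every $\delta>0$, which proves the claim.

If $\Gamma_\xi$ is trivial, the claim applies to the set of all leaves ending at $\xi$. Otherwise, let $\gamma$ generate $\Gamma_\xi$. Orient each leaf $\alpha$ ending at $\xi$ towards $\xi$, and let $f(\alpha)$ be the Euclidean area of the component of $\Delta\setminus\alpha$ on its left. Since these leaves are disjoint and share their terminal point, their left components are totally ordered by inclusion, and $\gamma$ preserves the order. Hence $n\mapsto f(\gamma^n\alpha)$ is strictly monotone unless $\gamma\alpha=\alpha$. It follows that for each rational $q$ the set
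$$
\{\alpha:\ q\text{ lies strictly between }f(\alpha)\text{ and }f(\gamma\alpha)\}
$$
satisfies (\ref{eq:wander}). These countably many null sets contain all leaves $\alpha$ ending at $\xi$ with $\gamma\alpha\ne\alpha$.
\end{proof}

\begin{lem}\label{lem:cross}
For almost every $(\alpha,\beta)\in L_\varphi\times L_{-\varphi}$ with $\alpha\cap\beta\neq\emptyset$, the geodesics $G(\alpha)$ and $G(\beta)$ cross.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:end} to $\varphi$ at the endpoints of each $\beta$, and to $-\varphi$ at the endpoints of each $\alpha$. By Fubini's theorem, almost every pair has the following property: if $\xi$ is a common endpoint, then $\Gamma_\xi$ is infinite and preserves both leaves. In that case $\alpha\cap\beta$ is empty or infinite, so it is empty by (T1).

Therefore almost every intersecting pair has four distinct endpoints. By (T1), $\beta$ passes exactly once from one side of $\alpha$ to the other, so the endpoints of $\alpha$ separate those of $\beta$.
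\end{proof}

\section{Intersection numbers and the injectivity of the horizontal measure map}

We now compare the crossings of leaves with the crossings of their geodesics.

\begin{prop}\label{prop:count}
For all $\varphi,\psi\in A(X)$,
$$
i(\nu_\varphi,\nu_\psi)\le\int_X\big|\im\big(\sqrt\varphi\,\overline{\sqrt\psi}\big)\big|
\qquad\text{and}\qquad
i(\nu_\varphi,\nu_{-\varphi})=\|\varphi\| .
$$
\end{prop}

\begin{proof}
We may assume that $\varphi$ and $\psi$ are non-zero. Put $M=m_\varphi\times m_\psi$. Let $P\subset L_\varphi\times L_\psi$ be the set of pairs whose geodesics cross, and let $P_0$ be the set of pairs whose geodesics cross in $F$. Then $i(\nu_\varphi,\nu_\psi)=M(P_0)$. The translates of $P_0$ partition $P$, and the translates of $F$ partition $\Delta$. Since $M$ is $\Gamma$-invariant,
$$
\int_{P_0}\#(\alpha\cap\beta)\,dM=\sum_{\gamma\in\Gamma}\int_{P_0}\#(\alpha\cap\beta\cap\gamma^{-1}F)\,dM=\int_P\#(\alpha\cap\beta\cap F)\,dM .
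$$
The two leaves of a pair in $P$ meet, by the Jordan curve theorem. Therefore
$$
M(P_0)\le\int_{P_0}\#(\alpha\cap\beta)\,dM\le\int_{L_\varphi\times L_\psi}\#(\alpha\cap\beta\cap F)\,dM ,
$$
and (\ref{eq:two}) gives the first assertion. When $\psi=-\varphi$, the first inequality is an equality by (T1), the second is an equality by Lemma \ref{lem:cross}, and the right side of (\ref{eq:two}) is $\|\varphi\|$.
\end{proof}

\begin{thm}\label{thm:inj}
If $\varphi,\psi\in A(X)$ and $\nu_\varphi=\nu_\psi$, then $\varphi=\psi$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:count},
$$
\|\varphi\|=i(\nu_\varphi,\nu_{-\varphi})=i(\nu_\psi,\nu_{-\varphi})\le\int_X\big|\re\big(\sqrt\varphi\,\overline{\sqrt\psi}\big)\big| .
$$
By symmetry, $\|\psi\|$ has the same upper bound. All these quantities are finite, so adding the two inequalities gives
$$
\int_X\Big(|\varphi|+|\psi|-2\big|\re\big(\sqrt\varphi\,\overline{\sqrt\psi}\big)\big|\Big)\le0 .
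$$
The integrand is continuous and equals $\min_\pm|\sqrt\varphi\pm\sqrt\psi|^2$. Hence it vanishes everywhere, and $\varphi=\psi$.
\end{proof}

\section{Heights on surfaces with fundamental group of the first kind}

To deduce the Heights Theorem, we show that the heights determine $\nu_\varphi$. The two steps are those of \cite[Lemma 3.3 and Theorem 4.1]{Sa}, and we give independent proofs of both.

Let $\mu\in ML(X)$. For $x,y\in\Delta$ and a geodesic $g$, let $N_g(x,y)$ be the number of components of $\Delta\setminus g$ which contain exactly one of $x,y$. Then
$$
d_\mu(x,y):=\frac12\int N_g(x,y)\,d\mu(g)
$$
is a $\Gamma$-invariant pseudo-metric which is additive along hyperbolic geodesics. For $\gamma\in\Gamma$, the limit $\ell_\mu(\gamma):=\lim_n d_\mu(x,\gamma^nx)/n$ does not depend on $x$ and is at most $d_\mu(x,\gamma x)$. If $\gamma$ is hyperbolic and $x$ is on its axis, then $\ell_\mu(\gamma)=d_\mu(x,\gamma x)$ is the mass of the geodesics crossing the segment $[x,\gamma x)$. In other words, it is the intersection number of $\mu$ with the closed geodesic of $\gamma$.

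\begin{lem}\label{lem:height}
If $\varphi\in A(X)$ and $\gamma\in\Gamma$ represents a simple closed geodesic $c$, then $h_\varphi([c])=\ell_{\nu_\varphi}(\gamma)$.
\end{lem}

\begin{proof}
Assume $\varphi\ne0$ and write $\ell=\ell_{\nu_\varphi}(\gamma)$. Let $T$ be the set of leaves whose geodesics cross the axis of $\gamma$. For $\alpha\in T$, the leaves $\gamma^n\alpha$ are nested and tend to the fixed points of $\gamma$ as $n\to\pm\infty$. Thus, given $x\in\Delta$, almost every $\langle\gamma\rangle$-orbit in $T$ has exactly one leaf separating $x$ from $\gamma x$. It also has exactly one leaf whose geodesic crosses a given fundamental segment of the axis. By the invariance of $m_\varphi$, the leaves in $T$ which separate $x$ from $\gamma x$ have measure $\ell$. A curve homotopic to $c$ lifts to a path from some $x$ to $\gamma x$, so (\ref{eq:one}) gives $h_\varphi([c])\ge\ell$.

For the opposite inequality we first choose $x$. By Lemma \ref{lem:end}, almost every leaf ending at a fixed point of $\gamma$ is $\gamma$-invariant, and such a leaf never separates $x$ from $\gamma x$. A leaf $\alpha\notin T$ which does not end at a fixed point has a side $D_\alpha$ whose closure contains neither fixed point. Any two of these open sets are nested or disjoint, and $\gamma D_\alpha\cap D_\alpha=\emptyset$. If they covered $\Delta$, then a path from $0$ to $\gamma(0)$ would be covered by finitely many of them, hence by one, which is impossible. Choose $x$ outside all the $D_\alpha$. Then $\gamma x$ is also outside them, so the set of \emph{all} leaves separating $x$ from $\gamma x$ has measure $\ell$.

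Consider the paths from $x$ to $\gamma x$ made of finitely many horizontal and vertical sides, with zeros of $\varphi$ allowed only at the ends of sides. Let $n$ be the least possible number of vertical sides. Among the paths with $n$ vertical sides, choose $s$ with $\int_s|dv|$ within $\epsilon$ of the infimum. No leaf meets two non-consecutive vertical sides, since a shortcut along it would lower $n$. The leaves meeting two given consecutive vertical sides have measure at most $\epsilon$, since otherwise a shortcut along one of them would save more than $\epsilon$. Almost every other leaf which meets $s$ crosses it exactly once, and so separates $x$ from $\gamma x$. By (\ref{eq:one}),
$$
\int_s|dv|\le\ell+2n\epsilon .
$$

Project $s$ to $X$ and perturb it to a smooth loop in general position. By Hass and Scott \cite[Theorem 2.7]{HS}, a non-simple loop in general position on an orientable surface which is homotopic to a simple loop has an embedded monogon or bigon. Delete the monogon, or exchange the two sides of the bigon, and round the corners. This preserves the homotopy class, lowers the number of double points, and increases $\int|dv|$ by as little as we wish. After finitely many steps the loop is simple. Letting $\epsilon\to0$ gives $h_\varphi([c])\le\ell$.
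\end{proof}

We say that $\mu$ \emph{avoids the cusps} if the geodesics ending at parabolic fixed points have $\mu$-measure zero. By Lemma \ref{lem:end}, every $\nu_\varphi$ avoids the cusps, because a parabolic element cannot preserve a leaf with two distinct endpoints.

If $\mu$ avoids the cusps, then $\ell_\mu(\gamma)=0$ for every parabolic $\gamma$. Indeed, normalize $\gamma(z)=z+1$ in the upper half-plane. A geodesic with finite endpoints which does not cross its translate stays in $\{\im z\le1/2\}$, so $d_\mu(z,z+1)=0$ when $\im z=1$.

In the next proof we use the smoothing rule (\ref{eq:max}), which is known on compact surfaces (see \cite{MT} for smoothing properties of intersection numbers). We then recover the measure from all closed geodesics, as Otal \cite{Ot} did for currents on closed surfaces.

\begin{prop}\label{prop:determined}
Let $\Gamma$ be of the first kind, and let $\mu,\nu\in ML(X)$ avoid the cusps. If $\ell_\mu$ and $\ell_\nu$ agree on all simple closed geodesics, then $\mu=\nu$.
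\end{prop}

\begin{proof}
Half-planes bounded by geodesics of a lamination cannot split four points into pairs in two different ways. Hence $d_\mu$ satisfies the four-point condition, and the associated metric space embeds isometrically and equivariantly in an $\mathbb R$-tree \cite[Chapter 2]{Ch}. The translation length function of this tree is $\ell_\mu$. Every translation length function $\ell$ of an action on an $\mathbb R$-tree satisfies (see \cite[\S 1]{CM})
\begin{equation}\label{eq:tree}
\ell(ab)=\ell(ab^{-1})\quad\text{or}\quad\ell(ab)\le\ell(a)+\ell(b).
\end{equation}

We first show that $\ell_\mu=\ell_\nu$ on $\Gamma$. The surface $X$ is exhausted by finite area subsurfaces bounded by closed geodesics (see \cite{AR}, \cite{BS}). If $\ell_\mu\ne\ell_\nu$, then they differ on a closed geodesic in one such subsurface $Y$. Let $c$ be a shortest closed geodesic in $Y$ on which they differ. It is primitive and not simple, so we can cut it at a self-crossing into two loops. A lift $x$ of the crossing determines the corresponding elements $a,b\in\Gamma$, and $x$, $ax$, $abx$ lie in this order on the axis of $ab$. Thus
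$$
\ell_\mu(ab)=d_\mu(x,ax)+d_\mu(x,bx).
$$
This sum is at least $\ell_\mu(a)+\ell_\mu(b)$, and by the triangle inequality it is at least $\ell_\mu(ab^{-1})$. Together with (\ref{eq:tree}), this gives
\begin{equation}\label{eq:max}
\ell_\mu(ab)=\max\{\ell_\mu(a)+\ell_\mu(b),\ \ell_\mu(ab^{-1})\},
\end{equation}
and the same holds for $\nu$. The loops $a$ and $b$ are shorter than $c$, and the loop $ab^{-1}$ has the same length as $c$ but has corners. So each of the three elements is trivial, parabolic, or represented by a closed geodesic in $Y$ shorter than $c$. Then $\ell_\mu$ and $\ell_\nu$ agree on all three, and by (\ref{eq:max}) they agree on $c$. This is a contradiction.

Next let $I,J\subset S^1$ be open arcs with disjoint closures. It suffices to show that $\mu$ and $\nu$ give the same mass to the set $I\times J$ of geodesics joining $I$ to $J$. Since $\Gamma$ is of the first kind, the pairs of fixed points of its hyperbolic elements are dense in $S^1\times S^1$. By taking increasing unions, we may assume that $\partial I$ and $\partial J$ are the fixed point sets of hyperbolic elements $a$ and $b$. Then $I\times J$ consists of the geodesics crossing both axes.

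Replace $a$ and $b$ by high powers, and $b$ by its inverse if necessary. The convex core of $\Delta/\langle a,b\rangle$ is then a pair of pants $Q$ with boundary curves $a$, $b$, $ab$, and the common perpendicular of the two axes projects to the seam from $a$ to $b$. The measure $\mu$ induces a measured lamination on this surface. Every simple arc in $Q$ from $a$ to $b$ is homotopic to the seam, so it has exactly one lift joining the two axes. Hence $\mu(I\times J)$ is the mass of the arcs of the lamination in $Q$ which join $a$ to $b$. By the standard description of a measured lamination in a pair of pants in terms of its three boundary masses \cite[Expos\'e 6]{FLP},
$$
\mu(I\times J)=\max\Big\{0,\ \min\Big\{\ell_\mu(a),\ \ell_\mu(b),\ \frac{\ell_\mu(a)+\ell_\mu(b)-\ell_\mu(ab)}2\Big\}\Big\}.
$$
The same formula holds for $\nu$, and therefore $\mu=\nu$.
\end{proof}

\begin{rem}
The hypothesis on cusps is not stated in \cite[Theorem 4.1]{Sa}, but it is needed. A simple geodesic joining two cusps, with weight $2$, and the simple closed geodesic surrounding it, with weight $1$, have the same intersection numbers with all simple closed geodesics.
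\end{rem}

\begin{thm}\label{thm:heights}
Let $\Gamma$ be of the first kind and $\varphi,\psi\in A(X)$. If $h_\varphi([c])=h_\psi([c])$ for every simple closed geodesic $c$ on $X$, then $\varphi=\psi$.
\end{thm}

\begin{proof}
Lemma \ref{lem:height} and Proposition \ref{prop:determined} give $\nu_\varphi=\nu_\psi$, and Theorem \ref{thm:inj} applies.
\end{proof}

\end{document}
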